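\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{On stable self--similar blow up for equivariant wave maps: The mode expansion of the linearized flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study co--rotational wave maps from $(3+1)$ Minkowski space into the three--sphere, linearized around the ground state self--similar solution. The existing theory splits off the gauge mode and gives a decay estimate for the rest of the flow. We determine the flow completely. On the stable subspace it is similar to $e^{-\tau/2}$ times the left shift on $L^2(0,\infty)$. The mode solutions are complete, and we find the asymptotics of their eigenvalues. Every smooth solution has an asymptotic expansion in modes. A solution is eventually the sum of a convergent mode series if and only if its trace on an outgoing lightcone is analytic where that cone meets the backward lightcone of the singularity. The radius of analyticity gives the exact time from which this holds. The proofs use no numerical input.
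\end{abstract}

\maketitle

\section{Introduction}
A wave map from Minkowski space $(\mathbb R^{3+1},\eta)$ into a Riemannian manifold $(M,h)$ is a critical point of the action
$$ \int_{\mathbb R^{3+1}}\mathrm{tr}_\eta(\Psi^*h). $$
For $M=S^3\subset\mathbb R^4$ and co--rotational maps $\Psi(t,r\omega)=(\omega\sin\psi(t,r),\cos\psi(t,r))$, $\omega\in S^2$, the Euler--Lagrange system becomes
\begin{equation}\label{eq:main}
\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\sin(2\psi)}{r^2}=0.
\end{equation}
This equation is energy supercritical. It has the self--similar solution
$$ \psi^T(t,r)=2\arctan\left(\tfrac{r}{T-t}\right), $$
found by Shatah \cite{Sha} and, in closed form, by Turok and Spergel \cite{TS}. Simulations \cite{BCT} indicate that $\psi^T$ describes generic blow up.

The linear theory around $\psi^T$ is due to Donninger, Sch\"orkhuber and Aichelburg \cite{DSA}. They realize the linearized flow, in the time variable $\tau=-\log(T-t)$, as a semigroup $S(\tau)$ on a Hilbert space $\mc H$. Time translation produces a gauge mode with eigenvalue $1$. With $P$ the spectral projection onto this mode, their main theorem is the bound
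\begin{equation}\label{eq:DSA}
\|S(\tau)(1-P)\|\lesssim e^{(\max\{-\frac12,s_0\}+\varepsilon)\tau}
\end{equation}
for every $\varepsilon>0$. Here $s_0$ is the supremum of the real parts of the remaining eigenvalues. The inequality $s_0<0$ was proved by Costin, Donninger and Xia \cite{CDX}; see \cite{CDG} for a shorter proof and higher dimensions. Nonlinear stability follows by \cite{Don}. It is now also known beyond the lightcone \cite{BDS,Glo}, at optimal regularity \cite{DW}, and without symmetry \cite{WKD,DM}. In all of these works the flow on the stable subspace enters through upper bounds.

Bizo\'n \cite{Biz} proposed a much finer description, namely that a perturbation of $\psi^T$ is a superposition $\sum_n c_ne^{\lambda_n\tau}\mb g_n$ of mode solutions. The generator of $S(\tau)$ is not normal, so no general theorem provides such an expansion, even at the linear level. The same question is familiar for quasinormal modes, where the answer is negative in general \cite{War}. Convergent expansions have been obtained for potentials with discontinuities \cite{CLSY} and, by Beyer \cite{Bey}, for the explicitly solvable P\"oschl--Teller potential; see also \cite{ACW}. For $\psi^T$ the mode equation is of Heun type, and we know of no earlier result on completeness of the modes or convergence of the series. The present paper settles both questions.

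\subsection{Outline of the paper}
Our results are collected in Theorem \ref{thm:main}. They replace \eqref{eq:DSA} by the following.
\begin{itemize}
\item On the stable subspace, $e^{\tau/2}S(\tau)$ is similar to the left shift on $L^2(0,\infty)$. In particular, $\|S(\tau)(1-P)\|\simeq e^{-\tau/2}$.
\item The modes $\mb g_n$ span a dense subspace of $\mc H$. For $n\ge1$ their eigenvalues satisfy $\lambda_n=-n-1-\frac4n\sin\frac{n\pi}2+O(n^{-2}\log n)$.
\item For data with $j$ additional derivatives, the flow is a finite sum of modes up to a remainder with the exact exponential rate $-j-\frac12$.
\item The identity $S(\tau)\mb f=\sum_nc_ne^{\lambda_n\tau}\mb g_n$ holds for $\tau>\log\frac1R$ and fails for $\tau<\log\frac1R$, where $R$ is a radius of analyticity of $\mb f$.
\end{itemize}

In Sec.~\ref{sec:null} we transfer the flow to outgoing lightcones. Sec.~\ref{sec:mode} treats the modes. We first show that the eigenvalues are real and simple. We then remove the gauge mode and expand in Taylor series on a lightcone. In these coordinates the generator is a small perturbation of a diagonal matrix, and its eigenvectors form a Riesz basis. In Sec.~\ref{sec:lin} we construct the similarity to the shift, which is a translation representation in the spirit of Lax and Phillips \cite{LP}. There we also show that analytic data enter the space of the Riesz basis after a finite time.

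\subsection{Notations and conventions}
We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Unless another domain is indicated, $L^p$ and $H^j$ refer to $(0,1)$. The open unit disc is $\mathbb D$. Sequences in $\ell^p$ are indexed by $\mathbb N_0$, and $\mb 1_n$ is the $n$--th unit vector. The resolvent is $R_A(\kappa)=(\kappa-A)^{-1}$. The left shift on $L^2(0,\infty)$ is $\Theta(\tau)y=y(\tau+\cdot)$. An isomorphism is a bounded linear map with bounded inverse.

\section{Self--similar blow up in null coordinates}\label{sec:null}

\subsection{The linearized flow}
We normalize $T=1$. The linearization of Eq.~\eqref{eq:main} around $\psi^1$ is
\begin{equation}\label{eq:lin}
\varphi_{tt}-\varphi_{rr}-\frac2r\varphi_r+\frac2{r^2}\varphi=\mc Q\varphi,\qquad \mc Q=\frac{16(1-t)^2}{((1-t)^2+r^2)^2},
\end{equation}
with data $\mb f=(f_1,f_2)=(\varphi,\varphi_t)|_{t=0}$ on $[0,1]$. We call $\mb f$ \emph{smooth} if $f_1$ and $f_2$ extend to odd functions in $C^\infty[-1,1]$. The function $\varphi/r$ solves a radial wave equation in five space dimensions, with a potential that is smooth except at $(t,r)=(1,0)$. Hence smooth data have a smooth solution on the double cone $|t|+r\le1$, $t<1$.

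Let $\mc H$ be the completion of the smooth data with respect to
$$ \|\mb f\|^2=\int_0^1\left(|(rf_1'+2f_1)'|^2+|rf_2'+2f_2|^2\right)dr, $$
and set
$$ S(\tau)\mb f=\big(\varphi(1-e^{-\tau},e^{-\tau}\cdot),\,e^{-\tau}\varphi_t(1-e^{-\tau},e^{-\tau}\cdot)\big). $$
The map $\mb f\mapsto(r^2f_2,rf_1'+2f_1)$ identifies $\mc H$ and $S(\tau)$ with the Hilbert space and the strongly continuous semigroup of \cite[Sec.~4]{DSA}.

\subsection{Characteristic formulation}
Put $u=\frac12(1-t+r)$ and $v=\frac12(1-t-r)$, so that the double cone is $0\le v\le u\le1$. The function $\phi=r\varphi$ satisfies
\begin{equation}\label{eq:uv}
\phi_{uv}+u^{-2}U(\tfrac vu)\phi=0,\qquad U(z)=\frac2{(1-z)^2}-Q(z),\qquad Q(z)=\frac{4(1+z)^2}{(1+z^2)^2}.
\end{equation}
We use $s=-\log u$ and $z=v/u$ as similarity variables. The level sets of $s$ are outgoing lightcones, $z=1$ is the center, and $z=0$ is the backward lightcone of the blow up point. The advantage of $z$ is that all poles of $U$ lie on the unit circle. For $h(s,z)=\phi(u,v)$ we get
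\begin{equation}\label{eq:h}
\partial_z(h_s+zh_z)=Uh.
\end{equation}
For smooth data, $h/(1-z)^2$ is smooth on $[0,\infty)\times[0,1]$.

The singularity at the center is removed by the classical Euler--Poisson--Darboux calculus. For $\ell=1,2$ define
$$ \mc G_\ell h=(1-z)^{-\ell}\partial_z^{\ell+1}[(1-z)^\ell h],\qquad \mc C_\ell F=(1-z)^{-\ell-1}\partial_z^{\ell}[(1-z)^{\ell+1}F]. $$
Then
\begin{equation}\label{eq:comm}
\mc C_\ell h'=\mc G_\ell h,\qquad \mc C_\ell\left[(zh')'-\frac{\ell(\ell+1)}{(1-z)^2}h\right]=(z\partial_z+\ell+1)\mc G_\ell h.
\end{equation}
Indeed, let $k=(1-z)^\ell h$. After multiplication by $(1-z)^{\ell+1}$, the two arguments of $\mc C_\ell$ become $(1-z)k'+\ell k$ and $z(1-z)k''+(1+(2\ell-1)z)k'-\ell^2k$, and \eqref{eq:comm} follows from the Leibniz rule.

The operator $\mc G_1$ maps $(1-z)^2C^\infty[0,1]$ bijectively onto $C^\infty[0,1]$, with inverse
$$ Ig(z)=\frac1{1-z}\int_z^1(\zeta-z)(1-\zeta)g(\zeta)\,d\zeta. $$
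Moreover, $\mc C_1$ is injective on $C^\infty[0,1]$. So for $h$ as above, Eq.~\eqref{eq:h} is equivalent to the following equation for $g=e^s\mc G_1h$:
\begin{equation}\label{eq:g}
g_s=-zg_z-g+Kg,\qquad Kg:=-\mc C_1(Q\,Ig).
\end{equation}

\begin{lemma}\label{lem:K}
We have $|Kg(z)|\lesssim\int_z^1|g|$, and $K:H^j\to H^{j+1}$ is bounded for all $j\in\mathbb N_0$.
\end{lemma}
\begin{proof}
The substitution $\zeta=1-\sigma(1-z)$ gives
$$ Kg(z)=(1-z)\int_0^1a(z,\sigma)g(1-\sigma(1-z))\,d\sigma,\qquad a=\sigma\big[(2-\sigma)Q-(1-\sigma)(1-z)Q'\big]. $$
This proves the first claim. Differentiating and integrating by parts in $\sigma$, we find
$$ (Kg)'(z)=-a(z,1)g(z)+\int_0^1b(z,\sigma)g(1-\sigma(1-z))\,d\sigma $$
with a smooth function $b$. Integral operators of this form are bounded on $H^j$ by Minkowski's inequality, since $\sigma^{-1/2}$ is integrable.
\end{proof}

Without $K$, Eq.~\eqref{eq:g} is solved by $\Sigma_0(s)g=e^{-s}g(e^{-s}\cdot)$. By the bounded perturbation theorem, the full equation defines a strongly continuous semigroup $\Sigma(s)$ on each $H^j$. For smooth data we set $\mc U\mb f:=g(0,\cdot)$. Uniqueness for Eq.~\eqref{eq:g} and scaling give
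\begin{equation}\label{eq:inter}
\mc US(\tau)=\Sigma(\tau)\mc U.
\end{equation}

\begin{lemma}\label{lem:U}
We have $\|\mc U\mb f\|_{L^2}\simeq\|\mb f\|$. Thus $\mc U$ extends to an isomorphism of $\mc H$ onto a closed subspace of $L^2$.
\end{lemma}
\begin{proof}
As in \cite{DSA}, let $\chi=r\varphi_r+2\varphi$. Then $\chi(t,0)=0$ and $\chi_{tt}-\chi_{rr}=\mc Q\chi+r\mc Q_r\varphi$. For $-1\le t\le0$ put
$$ E(t)=\int_0^{1+t}(|\chi_t|^2+|\chi_r|^2)\,dr. $$
Since $\varphi=r^{-2}\int_0^rr'\chi\,dr'$, we have $|\chi|+|\varphi|\lesssim E^{1/2}$. Therefore $E'=|\chi_v|^2\big|_{u=1}+O(E)$. As $E(-1)=0$, Gronwall's inequality, applied from above and from below, gives
$$ \|\mb f\|^2=E(0)\simeq\int_0^1|\chi_v|^2\big|_{u=1}\,dv. $$
Now $\chi=\frac12(\phi_u-\phi_v)+\phi/(u-v)$, so Eq.~\eqref{eq:uv} yields $-2\chi_v=(1-QI)\mc U\mb f$ on $u=1$. Finally, $QI$ is a Volterra operator with bounded kernel, so $1-QI$ is invertible on $L^2$.
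\end{proof}

We will see that $\mc U$ is onto. For general $\mb f\in\mc H$ the solution is $h(s,\cdot)=e^{-s}I\Sigma(s)\mc U\mb f$. It is a locally uniform limit of smooth solutions on $[0,\infty)\times[0,1]$, and it vanishes at $z=1$.

\section{The mode problem}\label{sec:mode}

\subsection{The eigenvalue equation}
Throughout, $\kappa=1-\lambda$. The function $e^{-\kappa s}h(z)$ solves Eq.~\eqref{eq:h} if and only if
\begin{equation}\label{eq:ev}
(zh')'-\kappa h'-Uh=0.
\end{equation}
The Frobenius indices are $\{0,\kappa\}$ at $z=0$ and $\{2,-1\}$ at $z=1$.

\begin{definition}
We call $\lambda$ an \emph{eigenvalue} if Eq.~\eqref{eq:ev} has a nontrivial solution $h\in C^\infty[0,1]$. The eigenvalue is \emph{simple} if no $h^1\in C^\infty[0,1]$ satisfies
\begin{equation}\label{eq:jordan}
(z(h^1)')'-\kappa(h^1)'-Uh^1=h'.
\end{equation}
\end{definition}

Eq.~\eqref{eq:jordan} says that $e^{-\kappa s}(h^1-sh)$ solves Eq.~\eqref{eq:h}. The function $h$ is unique up to a factor, and both $h$ and $h^1$ are $O((1-z)^2)$. They are also analytic, because at a regular singular point formal power series solutions converge and flat solutions vanish \cite[Ch.~4]{CL}. With $\rho=r/(1-t)$ and $\tau=-\log(1-t)$, the mode solution is
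$$ \varphi=e^{\lambda\tau}\rho^{-1}\left(\tfrac{1+\rho}2\right)^{\kappa}h\left(\tfrac{1-\rho}{1+\rho}\right). $$
So these are the eigenvalues of \cite{Biz,DSA}. The profile is odd in $\rho$ by Frobenius' method, and hence mode solutions have smooth data. The gauge mode is
$$ \lambda_0=1,\qquad h_0(z)=\frac{(1-z)^2}{1+z^2}. $$

\subsection{Known results}
Bizo\'n \cite{Biz} computed the eigenvalues $1$, $-0.542466$, $-2$, $-3.398382,\dots$ by continued fractions. He observed that all the values he found are real. Eigenvalues other than $1$ were excluded for $\Re\lambda\ge\frac12$ in \cite{DSA} and for $\Re\lambda\ge0$ in \cite{CDX,CDG}. To expand in modes we need control of the whole spectrum. We start as in \cite{CDG}, by passing to the dual problem of \cite[Lemma 3.1]{DSA} and to its Heun form in the variable of \cite{Biz}.

\subsection{The dual eigenvalue problem}
We need the duality for time dependent solutions. It is provided by Moutard's classical transformation, which here reads
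$$ \mc Mh=-h-\frac2{h_0}\int_z^1h_0'h\,d\zeta. $$
Since $h_0$ decreases to $0$ on $[0,1]$, the operator $\mc M$ is bounded on $C[0,1]$, and $\mc Mh(1)=h(1)$. Furthermore,
\begin{equation}\label{eq:M}
(h_0\,\mc Mh)'=-h_0^2\,(h/h_0)',
\end{equation}
so the kernel of $\mc M$ is spanned by $h_0$. The \emph{dual} equations are \eqref{eq:h}, \eqref{eq:ev} and \eqref{eq:jordan} with $U$ replaced by
$$ \hat U=h_0\big(z(1/h_0)'\big)'=\frac6{(1-z)^2}-\hat Q,\qquad \hat Q=\frac4{1+z^2}. $$
Their indices at $z=1$ are $\{3,-2\}$. We label dual eigenvalues by $\kappa$.

\begin{lemma}\label{lem:dual}
If $h$ solves Eq.~\eqref{eq:h} and $h/h_0$ is smooth up to $z=1$, then $\hat h=\mc Mh$ solves the dual equation. For $\kappa\ne0$, the operator $\mc M$ is a bijection between the smooth solutions of Eq.~\eqref{eq:ev} and those of its dual, with inverse
\begin{equation}\label{eq:Minv}
h=\hat h-\frac{2z(h_0\hat h)'}{\kappa h_0}.
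\end{equation}
\end{lemma}
\begin{proof}
Since $(zh_0')'=Uh_0$, Eq.~\eqref{eq:h} for $h=h_0p$ is equivalent to
\begin{equation}\label{eq:p}
\partial_z(h_0^2p_s)+h_0^2p_{sz}+2\partial_z(zh_0^2p_z)=0.
\end{equation}
Let $m=h_0\hat h=\int_z^1h_0^2p_z$. Integrating \eqref{eq:p} over $[z,1]$, we obtain the system
\begin{equation}\label{eq:sys}
m_z=-h_0^2p_z,\qquad m_s+2zm_z=h_0^2p_s.
\end{equation}
Elimination of $p$ gives \eqref{eq:p} with $(h_0,p)$ replaced by $(1/h_0,m)$, and this is the dual equation. For the time dependence $e^{-\kappa s}$, the second equation in \eqref{eq:sys} is \eqref{eq:Minv}.

Conversely, let $\hat h$ be a dual eigenfunction and define $h$ by \eqref{eq:Minv}. Then $h/h_0$ is smooth, and the dual equation turns into the first equation in \eqref{eq:sys}. Hence $\mc Mh=\hat h$, and elimination of $m$ gives \eqref{eq:p}.
\end{proof}

\subsection{Reality and simplicity}

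\begin{proposition}\label{prop:real}
Every dual eigenvalue $\kappa$ is real, simple, and larger than $\frac32$. Consequently, all eigenvalues $\lambda$ are real and simple, and $\lambda<-\frac12$ unless $\lambda=1$.
\end{proposition}
\begin{proof}
Let $\kappa$ be a dual eigenvalue. Choose $\nu\in\{0,1\}$ such that $\alpha=\frac12(3+\nu-\kappa)\notin-\mathbb N_0$. The substitution
$$ \hat h(z)=(1-z)^3(1+z)^\nu(1+z^2)^{-\alpha}y(\xi),\qquad \xi=h_0(z), $$
transforms the dual eigenvalue equation into
$$ \xi(1-\xi)(2-\xi)y''+\big[7-(7-\nu+4\alpha)\xi+2(\alpha+1)\xi^2\big]y'+\big[\alpha(\alpha+1)\xi-\alpha(\alpha+4-\nu)+2\big]y=0. $$
Let $y(\xi,\alpha)=\sum y_n(\alpha)\xi^n$, $y_0=1$, be the solution that is analytic at $\xi=0$. With $\mu_n=(n+1)(2n+7)$ and $y_{-1}=0$, its coefficients satisfy
$$ \mu_ny_{n+1}=\big[(n+\alpha)(3n+4-\nu+\alpha)-2\big]y_n-(n-1+\alpha)(n+\alpha)y_{n-1}. $$
Define
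$$ x_n=\frac{\sqrt{\mu_0\cdots\mu_{n-1}}}{\alpha(\alpha+1)\cdots(\alpha+n-1)}\,y_n,\qquad x_0=1,\quad x_{-1}=0. $$
The recurrence takes the symmetric form
\begin{equation}\label{eq:jacobi}
\sqrt{\mu_n}\,x_{n+1}+\sqrt{\mu_{n-1}}\,x_{n-1}=d_nx_n,\qquad d_n=3n+4-\nu+\alpha-\frac2{n+\alpha},
\end{equation}
where the second term is absent for $n=0$.

The eigenfunction is analytic at $z=0$, so $y$ is analytic at $\xi=1$ and hence in $|\xi|<2$. The factor relating $x_n$ to $y_n$ is $O(n^C2^{n/2})$. Therefore $x_n$ decays exponentially. Multiplying \eqref{eq:jacobi} by $\overline{x_n}$ and summing, we get
\begin{equation}\label{eq:form}
\sum_nd_n|x_n|^2=2\,\Re\sum_n\sqrt{\mu_n}\,\overline{x_n}x_{n+1}.
\end{equation}
Since $\Im d_n=(1+2|n+\alpha|^{-2})\Im\alpha$, the number $\alpha$ is real, and so are the $x_n$.

Suppose that $\kappa$ is not simple. The $\kappa$--derivative of the solution built from $y(\xi,\alpha)$ solves the dual of Eq.~\eqref{eq:jordan} and is bounded at $z=1$. It thus differs from $\hat h^1$ by a multiple of $\hat h$. So $\partial_\alpha y$ is analytic in $|\xi|<2$ as well, and $\partial_\alpha x_n$ decays exponentially. Differentiate \eqref{eq:jacobi} in $\alpha$, multiply by $x_n$ and sum. This gives $\sum(1+2(n+\alpha)^{-2})x_n^2=0$, which is impossible.

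Suppose next that $\kappa\le\frac32$. We may take $\nu=0$, and then $\alpha\ge\frac34$. Put $t_0=0$, $t_1=\frac72$, $t_2=\frac{29}5$, and $t_n=2n+2$ for $n\ge3$. Inserting $2\sqrt{\mu_n}x_nx_{n+1}\le\frac{\mu_n}{t_{n+1}}x_n^2+t_{n+1}x_{n+1}^2$ into \eqref{eq:form} gives
$$ \sum_n\left(d_n-t_n-\frac{\mu_n}{t_{n+1}}\right)x_n^2\le0. $$
The brackets increase with $\alpha$. At $\alpha=\frac34$ they equal
$$ \frac1{12},\quad\frac3{812},\quad\frac{43}{440}\quad(n=0,1,2),\qquad\frac{4n^2+3n-40}{4(n+2)(4n+3)}\quad(n\ge3). $$
All of these are positive, a contradiction.

By Lemma \ref{lem:dual}, the statements carry over to the eigenvalues $\lambda\ne1$. If $\lambda=1$ were not simple, $\mc Mh^1$ would be a smooth dual solution with $\kappa=0$. Then $\mc Mh^1=0$, so $h^1$ would be a multiple of $h_0$. This contradicts Eq.~\eqref{eq:jordan}.
\end{proof}

\subsection{Reformulation as a matrix problem}
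We use the Taylor coefficients of $\mc G_2\hat h$ as coordinates. Let $\omega_n=(n+1)(n+2)$ and
$$ k_n(z)=-\frac{\omega_n}2\int_z^1(\zeta-z)^2(1-\zeta)^2\zeta^n\,d\zeta,\qquad e_n(z)=\frac{k_n(z)}{(1-z)^2}. $$
The $e_n$ are polynomials with $e_n(1)=0$ and $\mc G_2e_n=\omega_nz^n$. Let $q_n$ be the quadratic polynomial obtained by integrating from $0$ instead of $z$ in the definition of $k_n$. Then $k_n-q_n=O(z^{n+3})$. From $\frac{\omega_n}2\int_0^1(1-\zeta)^2\zeta^nd\zeta=\frac1{n+3}$ we get
\begin{equation}\label{eq:kn}
\sup_{[0,1]}|e_n|\le\frac1{n+3},\qquad\sup_{\overline{\mathbb D}}|k_n|\le\frac8{n+3},\qquad q_n=-\frac{(1-z)^2}{n+3}+O\big((n+1)^{-2}\big).
\end{equation}
For the second bound, integrate along the segments from $z$ to $0$ and from $0$ to $1$. The third statement is meant coefficientwise.

For $\gamma\in\ell^2$ define
$$ \|\gamma\|_*=\sum_n\frac{|\gamma_n|}{n+1}\lesssim\|\gamma\|_{\ell^2},\qquad\mc E\gamma=\sum_n\gamma_ne_n. $$
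By \eqref{eq:kn}, $\mc E\gamma$ is holomorphic in $\mathbb D$, continuous on $[0,1]$, and zero at $z=1$. Also $\sup_{[0,1]}|\mc E\gamma|\le\|\gamma\|_*$ and $\mc G_2\mc E\gamma=\sum\omega_n\gamma_nz^n$. In particular, $\mc E$ is injective.

The potential term is represented by
$$ \mc Bk:=(1-z)^{-3}\partial_z^2\big[(1-z)\hat Qk\big]=:\sum_m\beta_m(k)\,\omega_mz^m,\qquad B_{mn}:=\beta_m(k_n). $$
Thus $\mc C_2(\hat Q\hat h)=\mc Bk$ for $k=(1-z)^2\hat h$. Note that $\beta_m(k)$ depends only on the Taylor coefficients of $k$ up to order $m+2$.

\begin{lemma}\label{lem:B}
For each quadratic polynomial $q$ the sequence $\beta_m(q)$ is bounded. Moreover,
$$ |B_{mn}|\lesssim\frac1{n+1}\quad\text{for all }m,n,\qquad B_{nn}=\frac4n\cos\frac{n\pi}2+O(n^{-2}). $$
\end{lemma}
\begin{proof}
The rational function $\mc Bq$ has poles only at $1$ and $\pm i$, of order at most three. Its Taylor coefficients are therefore $O(\omega_m)$.

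For $m\le n$ we have $B_{mn}=\beta_m(q_n)$, and the bound follows from \eqref{eq:kn}. Now let $m>n$. The polynomial $k_n$ has degree $n+5$ and vanishes to fifth order at $1$. So $\mc Bk_n$ is regular at $1$ and is $O(z^{n-1})$ at infinity. Its $m$--th Taylor coefficient is thus determined by its principal parts at $\pm i$. Since $\hat Q$ has simple poles, these are $k_n(\pm i)$ times the principal parts of $\mc B1$. Hence $|B_{mn}|\lesssim|k_n(i)|+|k_n(-i)|\lesssim\frac1{n+1}$.

Finally,
$$ \mc B(1-z)^2=\hat Q''-\frac{6\hat Q'}{1-z}+\frac{6\hat Q}{(1-z)^2}, $$
and the last two terms have at most double poles. So $\beta_n((1-z)^2)=-4\cos\frac{n\pi}2+O(\frac1n)$. Together with \eqref{eq:kn} this gives the formula for $B_{nn}$.
\end{proof}

In particular, $\|B\gamma\|_{\ell^\infty}\lesssim\|\gamma\|_*$. Let $N=\mathrm{diag}(n+3)$ and $A=N+B$. The next lemma shows that analytic solutions of the dual equation evolve by $\dot\gamma=-A\gamma$ after a finite time.

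\begin{lemma}\label{lem:enter}
Let $0<R\le1$. Let $\hat h$ be a continuous function on $[0,\infty)\times[0,1]$ with $\hat h(s,1)=0$ that solves the dual of Eq.~\eqref{eq:h} in the sense of distributions. Suppose that $\hat h$ extends continuously to $\{s\ge0,\ |z|<\min(1,Re^s)\}$, holomorphically in $z$. Then, for $s>\log\frac1R$, we have $\hat h(s,\cdot)=\mc E\gamma(s)$ with a continuous $\ell^2$--valued function $\gamma$, and $\dot\gamma=-A\gamma$ holds componentwise.
\end{lemma}
\begin{proof}
Let $k=(1-z)^2\hat h$, and define $\gamma_m(s)$ by $\mc G_2\hat h(s,\cdot)=\sum\omega_m\gamma_m(s)z^m$ near $z=0$. The equation shows that $\hat h_z$ is $C^1$ in $s$, with values in the holomorphic functions on $|z|<R$. Applying $\mc C_2$ and \eqref{eq:comm}, we obtain
\begin{equation}\label{eq:tri}
\dot\gamma_m+(m+3)\gamma_m=-\beta_m(k(s,\cdot)).
\end{equation}
As formal power series, $k=q(s)+\sum_n\gamma_n(s)(k_n-q_n)$, where $q(s)$ is the quadratic Taylor polynomial of $k(s,\cdot)$. Fix $\theta>1/R$ and $s_1>\log\theta$. On $[0,s_1]$ the coefficients of $q(s)$ are bounded, so Lemma \ref{lem:B} gives
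\begin{equation}\label{eq:beta}
|\beta_m(k(s,\cdot))|\lesssim1+\sum_{n<m}\frac{|\gamma_n(s)|}{n+1}.
\end{equation}

Put $\vartheta(s)=\max(1,\theta e^{-s})$ and $a_m=\sup_{[0,s_1]}|\gamma_m|\vartheta^{-m}$. We have $|\gamma_m(0)|\lesssim\theta^m$, and $\vartheta(s')\le e^{s-s'}\vartheta(s)$ for $s'\le s$. Integration of \eqref{eq:tri} therefore yields
$$ a_m\lesssim1+\sum_{n<m}\frac{a_n}{(n+1)(m-n)}\lesssim1+\frac{\log(m+2)}{m+1}\max_{n<m}a_n. $$
Hence $(a_m)$ is bounded, and $\gamma(s)$ is bounded in $\ell^\infty$ on $[\log\theta,s_1]$. Using \eqref{eq:tri} and \eqref{eq:beta} once more, we find on this interval that
$$ |\gamma_m(s)|\lesssim e^{-m(s-\log\theta)}+\frac{\log(m+2)}{m+1}. $$
Since $\theta$ and $s_1$ are arbitrary, $\gamma$ is continuous in $\ell^2$ for $s>\log\frac1R$.

For such $s$, the difference $\hat h(s,\cdot)-\mc E\gamma(s)$ is annihilated by $\mc G_2$. So it is a quadratic polynomial divided by $(1-z)^2$. It tends to zero as $z\to1-$, and thus it vanishes. It follows that $\beta_m(k)=(B\gamma)_m$.
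\end{proof}

\subsection{Eigenvalue asymptotics and the basis property}
We regard $A$ as an operator on $\ell^\infty$ with domain $\{\gamma:N\gamma\in\ell^\infty\}\subset\ell^2$.

\begin{lemma}\label{lem:AODE}
The eigenvalues of $A$ are exactly the dual eigenvalues, and they are algebraically simple. The operator $\mc E$ maps eigenvectors to dual eigenfunctions.
\end{lemma}
\begin{proof}
A dual eigenfunction $\hat h$ is holomorphic in $\mathbb D$. Lemma \ref{lem:enter}, applied to $e^{-\kappa s}\hat h$, gives $\hat h=\mc E\gamma$ with $\gamma\in\ell^2$ and $N\gamma=\kappa\gamma-B\gamma\in\ell^\infty$.

Conversely, let $A\gamma=\kappa\gamma$ and $\hat h=\mc E\gamma$, and set
$$ F=(z\hat h')'-\kappa\hat h'-\hat U\hat h=(z\hat h)''-(\kappa+1)\hat h'-\hat U\hat h. $$
By \eqref{eq:comm} we have $\mc C_2F=0$, so $F=p/(1-z)^3$ with $p$ a polynomial of degree at most one. Since $\hat h(z)\to0$ as $z\to1-$, a second primitive of $F$ is $o(\log\frac1{1-z})$. This forces $p=0$. A solution that is bounded at $z=1$ is analytic there, so $\hat h$ is a dual eigenfunction. The injectivity of $\mc E$ shows that the eigenspace is one--dimensional.

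If $(A-\kappa)\gamma^1=\gamma\ne0$, the same argument shows that $\mc E\gamma^1$ is a smooth solution of the dual of Eq.~\eqref{eq:jordan}. This is excluded by Proposition \ref{prop:real}.
\end{proof}

\begin{proposition}\label{prop:riesz}
The dual eigenvalues form a sequence $\frac32<\kappa_1<\kappa_2<\cdots$ with
\begin{equation}\label{eq:asym}
\kappa_n=n+2+\frac4n\sin\frac{n\pi}2+O\left(\frac{\log n}{n^2}\right).
\end{equation}
There are corresponding eigenvectors $\gamma^n$ of $A$ that form a Riesz basis of $\ell^2$ and satisfy $\|\gamma^n-\mb 1_{n-1}\|_*=O(n^{-2}\log n)$.
\end{proposition}
\begin{proof}
Let $|\kappa|$ be large and let $\kappa$ have distance at least $\frac14$ from $\{3,4,\dots\}$. Then
\begin{equation}\label{eq:RN}
\|R_N(\kappa)\gamma\|_{\ell^2}\lesssim\|\gamma\|_{\ell^\infty},\qquad
\|R_N(\kappa)\gamma\|_*\le\sum_n\frac{\|\gamma\|_{\ell^\infty}}{(n+1)|\kappa-n-3|}\lesssim\frac{\log|\kappa|}{|\kappa|}\|\gamma\|_{\ell^\infty}.
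\end{equation}
So $BR_N(\kappa)$ has norm at most $\frac12$ on $\ell^\infty$. For $0\le\theta\le1$ the resolvent
$$ R_{N+\theta B}(\kappa)=R_N(\kappa)(1-\theta BR_N(\kappa))^{-1} $$
exists, is compact, and is norm continuous in $\theta$. The ranks of the Riesz projections along contours of such points $\kappa$ are therefore independent of $\theta$. Hence there is an $n_0$ such that $A$ has $n_0$ eigenvalues in $|\kappa|<n_0+\frac52$, one eigenvalue in $|\kappa-n-2|<\frac14$ for each $n>n_0$, and no further spectrum. By Lemma \ref{lem:AODE} and Proposition \ref{prop:real} they are real and simple.

For $n\le n_0$ choose any eigenvectors $\gamma^n$. For $n>n_0$ let $\gamma^n$ be the image of $\mb 1_{n-1}$ under the Riesz projection for $\kappa_n$. Then
$$ \gamma^n-\mb 1_{n-1}=\frac1{2\pi i}\oint_{|\kappa-n-2|=\frac14}R_N(\kappa)(1-BR_N(\kappa))^{-1}B\mb 1_{n-1}\,\frac{d\kappa}{\kappa-n-2}. $$
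Since $\|B\mb 1_{n-1}\|_{\ell^\infty}\lesssim\frac1n$, \eqref{eq:RN} bounds this by $O(\frac1n)$ in $\ell^2$ and by $O(n^{-2}\log n)$ in $\|\cdot\|_*$. Row $n-1$ of the eigenvalue equation now reads
$$ (\kappa_n-n-2)\big(1+O(\tfrac1n)\big)=B_{n-1,n-1}+O(n^{-2}\log n), $$
and Lemma \ref{lem:B} gives \eqref{eq:asym}.

For the basis property we use Bari's argument. The map $\mb 1_{n-1}\mapsto\gamma^n$ defines an operator on $\ell^2$ that differs from the identity by a Hilbert--Schmidt operator. Applying the Riesz projections shows that it is injective. By the Fredholm alternative it is an isomorphism.
\end{proof}

We now fix the normalization of the modes. For $n\ge1$ let $\lambda_n=1-\kappa_n$ and $\hat h_n=\mc E\gamma^n$, and let $h_n$ be the eigenfunction with $\mc Mh_n=\hat h_n$. For $n\ge0$ let $g_n=\mc G_1h_n$, and let $\mb g_n$ be the data of the mode solution. Thus $\mc U\mb g_n=g_n$ and $\Sigma(s)g_n=e^{\lambda_ns}g_n$.

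\begin{lemma}\label{lem:norm}
We have $|g_n(1)|\simeq n$ for $n\ge1$.
\end{lemma}
\begin{proof}
Write $\hat h_n(z)\sim b_n(1-z)^3$ as $z\to1$, with $b_n\ne0$. By \eqref{eq:Minv}, $h_n(z)\sim10b_n\kappa_n^{-1}(1-z)^2$. So $g_n(1)=60b_n/\kappa_n$, and it suffices to show $|b_n|\simeq n^2$ for large $n$.

Define $H_n$ by $\hat h_n(1-\zeta/\kappa_n)=b_n\kappa_n^{-3}H_n(\zeta)$. Then $H_n(\zeta)\sim\zeta^3$ as $\zeta\to0$, and
$$ (1-\zeta/\kappa_n)H_n''+(1-1/\kappa_n)H_n'=\big(6\zeta^{-2}-\kappa_n^{-2}\hat Q(1-\zeta/\kappa_n)\big)H_n. $$
Frobenius solutions with fixed indices depend continuously on the coefficients. So $H_n(1)\to H(1)$, where $H''+H'=6\zeta^{-2}H$ and $H\sim\zeta^3$. This function cannot have a positive local maximum, whence $H(1)>0$. With $z_n=1-1/\kappa_n$ we conclude that $|\hat h_n(z_n)|\simeq|b_n|n^{-3}$.

On the other hand, $\hat h_n(z_n)=e_{n-1}(z_n)+O(n^{-2}\log n)$ by Proposition \ref{prop:riesz}. Since $\zeta^{n-1}\simeq1$ on $[z_n,1]$, the definition of $e_{n-1}$ gives $|e_{n-1}(z_n)|\simeq n^2(1-z_n)^3\simeq\frac1n$. Thus $|b_n|\simeq n^2$.
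\end{proof}

\section{The linear perturbation theory}\label{sec:lin}

\subsection{Spectral analysis of the generator}
We use two standard facts about the essential growth bound $\omega_{\mathrm{ess}}$ of a semigroup \cite[Cor.~IV.2.11, Prop.~IV.2.12]{EN}.
\begin{enumerate}
\item[(a)] A compact perturbation of the generator changes the semigroup by compact operators, and so it preserves $\omega_{\mathrm{ess}}$.
\item[(b)] For $\omega>\omega_{\mathrm{ess}}$, the spectrum of the generator in $\Re\lambda\ge\omega$ is finite and has a spectral projection of finite rank. On the kernel of this projection the semigroup is $O(e^{\omega s})$.
\end{enumerate}

\begin{proposition}\label{prop:Hj}
Let $j\in\mathbb N_0$. In $\Re\lambda>-j-\frac12$, the spectrum of the generator of $\Sigma$ on $H^j$ consists of the $\lambda_n$ in this half--plane. Their Riesz projections $P_n$ have range $\langle g_n\rangle$. With $\Pi_j=1-\sum_{\lambda_n>-j-1/2}P_n$ we have
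$$ e^{-(j+\frac12)s}\le\|\Sigma(s)\Pi_j\|_{H^j\to H^j}\lesssim(1+s)e^{-(j+\frac12)s}. $$
The factor $1+s$ can be omitted if $-j-\frac12$ is not an eigenvalue.
\end{proposition}
\begin{proof}
Let $X_j\subset H^j$ consist of the functions whose derivatives of order less than $j$ vanish at $0$. This subspace is invariant under $\Sigma_0$, it is complemented by the polynomials of degree less than $j$, and $\|g\|_{H^j}\simeq\|g^{(j)}\|_{L^2}$ on it. Furthermore,
\begin{equation}\label{eq:free}
\|(\Sigma_0(s)g)^{(j)}\|_{L^2}=e^{-(j+\frac12)s}\|g^{(j)}\|_{L^2(0,e^{-s})}.
\end{equation}
By Lemma \ref{lem:K}, $K$ is compact on $H^j$. So (a) gives $\omega_{\mathrm{ess}}\le-j-\frac12$ for $\Sigma$.

Generalized eigenfunctions with $\Re\lambda>-j-\frac12$ are smooth. To see this, let $i\ge j$, $g\in H^i$, and $zg'+(1+\lambda)g=F\in H^{i+1}$. Since $z^{-1-\lambda-i}\notin L^2$, we must have
$$ g^{(i)}(z)=\int_0^1\sigma^{\lambda+i}F^{(i)}(\sigma z)\,d\sigma, $$
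and so $g\in H^{i+1}$. As $K$ gains a derivative, smoothness follows by induction on $i$ and along the Jordan chain. The statements about the spectrum now follow from (b), Proposition \ref{prop:real}, and the equivalence of Eqs.~\eqref{eq:h} and \eqref{eq:g}. The $P_n$ for different $j$ are compatible, because the semigroups are.

Applying (b) on $H^{j+1}$, we get
\begin{equation}\label{eq:better}
\|\Sigma(s)\Pi_j\|_{H^{j+1}\to H^{j+1}}\lesssim e^{-(j+\frac12+\delta)s}.
\end{equation}
Here $\delta\in(0,\frac12)$ if $-j-\frac12$ is not an eigenvalue, and $\delta=0$ otherwise. This handles the polynomials. For $g\in X_j$ we use Duhamel's formula
\begin{equation}\label{eq:duh}
\Sigma(s)\Pi_jg=\Pi_j\Sigma_0(s)g+\int_0^s\Sigma(s-s')\Pi_jK\Sigma_0(s')g\,ds'.
\end{equation}
The upper bounds follow from \eqref{eq:free}, \eqref{eq:better} and Lemma \ref{lem:K}.

For the lower bound, note that $\Sigma(s)\Pi_j-\Sigma_0(s)$ is compact. Test it on a weakly null sequence of unit vectors in $X_j$ whose $j$--th derivatives are supported in $(0,e^{-s})$, and use \eqref{eq:free}.
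\end{proof}

\subsection{The flow on the stable subspace}
Since $\lambda_1<-\frac12$, we have $\Pi_0=1-P_0$, and \eqref{eq:better} holds for $j=0$ with $\delta>0$. From now on $\ker P_0$ is taken in $L^2$.

\begin{lemma}\label{lem:L1}
For $g\in\ker P_0$ let $w(s)=e^{s/2}\|\Sigma(s)g\|_{L^1}$. Then $\|w\|_{L^2(0,\infty)}\lesssim\|g\|_{L^2}$.
\end{lemma}
\begin{proof}
The free analogue of $w$ is
$$ w_0(s)=e^{s/2}\|\Sigma_0(s)g\|_{L^1}=\int_0^\infty e^{-\sigma/2}\big|e^{-(s+\sigma)/2}g(e^{-s-\sigma})\big|\,d\sigma, $$
and Minkowski's inequality gives $\|w_0\|_{L^2(0,\infty)}\le2\|g\|_{L^2}$.

We need two auxiliary bounds. First, the resolvent of the free generator at $1$ is $\int_0^\infty e^{-s}\Sigma_0(s)\,ds$, and $P_0$ projects onto the eigenvalue $1$ of the full generator. Hence
$$ P_0=P_0K\int_0^\infty e^{-s}\Sigma_0(s)\,ds. $$
As $\Sigma_0(s)$ is a contraction on $L^1$, Lemma \ref{lem:K} gives $\|P_0F\|_{L^2}\lesssim\|F\|_{L^1}$. Second, $\|\Sigma_0(s)F\|_{L^2}\le e^{-s}\|F\|_{L^\infty}$. So \eqref{eq:better} and \eqref{eq:duh} imply
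$$ \|\Sigma(s)\Pi_0F\|_{L^2}\lesssim e^{-(\frac12+\delta)s}\|F\|_{L^\infty}. $$
We insert both bounds into \eqref{eq:duh} and use that $K$ maps $L^1$ to $L^\infty$. The result is
$$ w(s)\lesssim w_0(s)+\int_0^se^{-\delta(s-s')}w_0(s')\,ds', $$
and Young's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:shift}
The map $\Omega_0g(s)=e^{s/2}(\Sigma(s)g)(1)$, defined on $H^1\cap\ker P_0$, extends to an isomorphism $\Omega_0:\ker P_0\to L^2(0,\infty)$ with
$$ \Omega_0\Sigma(s)=e^{-s/2}\Theta(s)\Omega_0. $$
The functions $g_n$, $n\ge1$, span a dense subspace of $\ker P_0$, and $\|g_n\|_{L^2}\simeq n^{1/2}$.
\end{proposition}
\begin{proof}
The space $H^1\cap\ker P_0$ is dense in $\ker P_0$, and on it the intertwining relation is immediate. Let $g$ belong to this space and let $y=\Omega_0g$. For $s,\sigma\ge0$ put
$$ F(s,\sigma)=e^{(s-\sigma)/2}(\Sigma(s)g)(e^{-\sigma}),\qquad W(s,\sigma)=e^{(s-\sigma)/2}(K\Sigma(s)g)(e^{-\sigma}). $$
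Eq.~\eqref{eq:g} becomes $F_s-F_\sigma=W$, and $F(s,0)=y(s)$. We integrate outwards from the center and obtain
\begin{equation}\label{eq:side}
F(s,\sigma)=y(s+\sigma)-\int_0^\sigma W(s+\sigma-\sigma',\sigma')\,d\sigma'.
\end{equation}
By Lemma \ref{lem:K},
\begin{equation}\label{eq:W}
|W(s,\sigma)|\lesssim e^{-\sigma/2}\int_0^\sigma e^{-\sigma'/2}|F(s,\sigma')|\,d\sigma'\le e^{-\sigma/2}w(s).
\end{equation}
Take $s=0$ in \eqref{eq:side}. Then Young's inequality gives
\begin{equation}\label{eq:yF}
\|y-F(0,\cdot)\|_{L^2(0,\infty)}\lesssim\|w\|_{L^2(0,\infty)}.
\end{equation}
Since $\|F(0,\cdot)\|_{L^2(0,\infty)}=\|g\|_{L^2}$, Lemma \ref{lem:L1} yields $\|y\|_{L^2(0,\infty)}\lesssim\|g\|_{L^2}$.

For the reverse inequality let $m(\sigma)=\|F(\cdot,\sigma)\|_{L^2(0,\infty)}$. By \eqref{eq:side} and \eqref{eq:W}, $m$ is bounded and
$$ m(\sigma)\le\|y\|_{L^2(0,\infty)}+C\int_0^\sigma e^{-\sigma'/2}m(\sigma')\,d\sigma'. $$
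Gronwall's inequality gives $m\lesssim\|y\|_{L^2(0,\infty)}$. Therefore
$$ \|w\|_{L^2(0,\infty)}\le\int_0^\infty e^{-\sigma/2}m(\sigma)\,d\sigma\lesssim\|y\|_{L^2(0,\infty)}, $$
and \eqref{eq:yF} implies $\|g\|_{L^2}\lesssim\|y\|_{L^2(0,\infty)}$.

Thus $\Omega_0$ extends to an isomorphism onto a closed subspace. This subspace contains
$$ \Omega_0g_n(s)=g_n(1)e^{(\lambda_n+\frac12)s},\qquad n\ge1, $$
where $g_n(1)\ne0$. By \eqref{eq:asym} we have $\sum|\lambda_n|^{-1}=\infty$. The M\"untz--Sz\'asz argument now shows that these exponentials span a dense subspace of $L^2(0,\infty)$. Indeed, the Laplace transform of a function orthogonal to all of them lies in the Hardy space of the right half--plane, and its zeros violate the Blaschke condition. Hence $\Omega_0$ is onto and the $g_n$ are complete. Finally, $\|g_n\|_{L^2}\simeq|g_n(1)|\,|\lambda_n+\frac12|^{-1/2}\simeq n^{1/2}$ by Lemma \ref{lem:norm}.
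\end{proof}

The range of $\mc U$ is closed and contains every $g_n$, $n\ge0$. So $\mc U:\mc H\to L^2$ is an isomorphism.

\subsection{Propagation of analyticity}
The lightcone $u=1$ is parametrized by $(t,r)=(-v,1-v)$. It meets the backward lightcone of the blow up point at $v=0$.

\begin{definition}
For $\mb f\in\mc H$, the \emph{radius of analyticity} $R(\mb f)$ is the supremum of all $R\in(0,1]$ such that $v\mapsto\varphi(-v,1-v)$ extends holomorphically from $[0,R)$ to the disc $|v|<R$. If there is no such $R$, we set $R(\mb f)=0$.
\end{definition}

\begin{lemma}\label{lem:goursat}
Let $\mb f\in\mc H$ and $0<R\le u_0\le1$. Suppose that $\phi(u_0,\cdot)$ extends holomorphically from $[0,R)$ to $|v|<R$. Then $\phi$ extends continuously to $\{0<u\le1,\ |v|<\min(u,R)\}$, holomorphically in $v$.
\end{lemma}
\begin{proof}
For $0\le v<\min(u,R)$, Eq.~\eqref{eq:uv} gives
$$ \phi(u,v)=\phi(u_0,v)+\phi(u,0)-\phi(u_0,0)-\int_{u_0}^u\int_0^vU\!\left(\frac{v'}{u'}\right)\phi(u',v')\,\frac{dv'\,du'}{u'^2}. $$
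This holds for smooth data, and then in general by approximation. The equation also makes sense for complex $v$ with $|v|<\min(u,R)$, since $U$ is holomorphic in $\mathbb D$. It is of Volterra type, so its Picard iterates converge locally uniformly. The limit is holomorphic in $v$, and by uniqueness it agrees with $\phi$ for $v\ge0$.
\end{proof}

\subsection{The time evolution of linear perturbations}
Let $\mc H^j=\mc U^{-1}H^j$, with the norm of $H^j$. Then $\mc H^0=\mc H$ with equivalent norms, and smooth data belong to every $\mc H^j$. We transport the projections $P_n$ by $\mc U$ and keep their names. In particular, $P_0$ is the projection $P$ in \eqref{eq:DSA}, and $\mc N=\ker P\subset\mc H$ is the stable subspace.

\begin{theorem}[Mode expansion of the linearized flow]\label{thm:main}
The eigenvalues are real and simple. They form a sequence $\lambda_0=1>-\frac12>\lambda_1>\lambda_2>\cdots$ with
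$$ \lambda_n=-n-1-\frac4n\sin\frac{n\pi}2+O\left(\frac{\log n}{n^2}\right), $$
and the following statements hold.
\begin{enumerate}
\item[(i)] The map $\Omega\mb f(s)=6e^{-s/2}\varphi_r(1-2e^{-s},0)$, defined for smooth $\mb f\in\mc N$, extends to an isomorphism $\Omega:\mc N\to L^2(0,\infty)$, and
$$ S(\tau)=e^\tau P+e^{-\tau/2}\,\Omega^{-1}\Theta(\tau)\Omega(1-P). $$
In particular, $\|S(\tau)(1-P)\|\simeq e^{-\tau/2}$, and $e^{\tau/2}S(\tau)(1-P)\mb f\to0$ for each $\mb f\in\mc H$.
\item[(ii)] The modes $\mb g_n$, $n\ge0$, span a dense subspace of $\mc H$.
\item[(iii)] If $j\in\mathbb N_0$ and $-j-\frac12$ is not an eigenvalue, which is the case for $j=0$ and for all large $j$, then
$$ \Big\|S(\tau)-\sum_{\lambda_n>-j-\frac12}e^{\lambda_n\tau}P_n\Big\|_{\mc H^j\to\mc H^j}\simeq e^{-(j+\frac12)\tau}. $$
For any other $j$ the same holds with an extra factor $1+\tau$ in the upper bound.
\item[(iv)] Let $\mb f\in\mc H$ and $\tau_*=\log\frac1{R(\mb f)}\in[0,\infty]$. If $\tau_*<\infty$, there are unique $c_n\in\mathbb C$ such that
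\begin{equation}\label{eq:series}
S(\tau)\mb f=\sum_{n=0}^\infty c_ne^{\lambda_n\tau}\mb g_n\qquad\text{for all }\tau>\tau_*,
\end{equation}
with absolute convergence in $\mc H$. If $\mb f\in\mc H^j$ and $\lambda_n>-j-\frac12$, then $c_n\mb g_n=P_n\mb f$. For $0\le\tau<\tau_*$, there is no series $\sum a_n\mb g_n$ that converges to $S(\tau)\mb f$ in $\mc H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements on the eigenvalues follow from Lemma \ref{lem:dual} and Propositions \ref{prop:real} and \ref{prop:riesz}. For smooth data we have $g(s,1)=6e^{-s}\varphi_r(1-2e^{-s},0)$, so $\Omega=\Omega_0\mc U$. In view of \eqref{eq:inter}, parts (i) and (ii) follow from Proposition \ref{prop:shift}, and part (iii) from Proposition \ref{prop:Hj}.

It remains to prove (iv). Let $g=\mc U\mb f$ and $\hat h(s,\cdot)=\mc Mh(s,\cdot)=e^{-s}\mc MI\Sigma(s)g$. By Lemma \ref{lem:dual} and approximation, $\hat h$ is a continuous distributional solution of the dual equation, and $\hat h(s,1)=0$.

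Suppose that $R=R(\mb f)>0$. By Lemma \ref{lem:goursat} with $u_0=1$, the function $h$ extends continuously to $|z|<\min(1,Re^s)$, holomorphically in $z$. So does $\hat h$, because $h_0$ has neither zeros nor poles in $\mathbb D$. Lemma \ref{lem:enter} gives $\hat h(s,\cdot)=\mc E\gamma(s)$ for $s>\tau_*$.

Fix $s_1>\tau_*$. By Proposition \ref{prop:riesz} we can write $\gamma(s_1)=\sum_{n\ge1}c_ne^{-\kappa_ns_1}\gamma^n$ with square summable coefficients. For $s\ge s_1$, both $\gamma(s)$ and $\sum_{n\ge1}c_ne^{-\kappa_ns}\gamma^n$ are continuous in $\ell^2$ and solve
$$ \gamma(s)=e^{-(s-s_1)N}\gamma(s_1)-\int_{s_1}^se^{-(s-s')N}B\gamma(s')\,ds'. $$
Since $\|e^{-sN}B\|_{\ell^2\to\ell^2}\lesssim s^{-1/2}$ is locally integrable, this equation has only one solution. So the two functions agree, and the $c_n$ do not depend on $s_1$.

It follows that $c_ne^{\lambda_ns}$ decays exponentially in $n$ for each $s>\tau_*$. As $\|g_n\|_{L^2}\simeq n^{1/2}$, the series $\sum_{n\ge1}c_ne^{\lambda_ns}g_n$ converges absolutely in $L^2$, and its sum lies in $\ker P_0$. The bounded operator $\mc MI:L^2\to C[0,1]$ sends this sum and $\Sigma(s)g$ to the same function $e^s\hat h(s,\cdot)$. Its kernel is $\langle g_0\rangle$. So the difference of the two is a multiple of $g_0$, and applying $P_0$ shows that it equals $e^sP_0g$. This proves \eqref{eq:series}.

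The tail of \eqref{eq:series} starting at index $n$ is $O(e^{\lambda_n\tau})$ as $\tau\to\infty$. This gives the uniqueness of the $c_n$, and comparison with (iii) gives $c_n\mb g_n=P_n\mb f$.

Conversely, suppose that $\Sigma(\tau)g=\sum a_ng_n$ in $L^2$. The terms are bounded, and so $(a_n)$ is bounded. For $s>\tau$ we obtain
$$ \mc MI\Sigma(s)g=\mc E\Big(\sum_{n\ge1}a_ne^{\lambda_n(s-\tau)}\gamma^n\Big), $$
where the series converges in $\ell^2$. Hence $\hat h(s,\cdot)$ is holomorphic in $\mathbb D$, and by \eqref{eq:M} so is $h(s,\cdot)$. Lemma \ref{lem:goursat} with $u_0=R=e^{-s}$ shows that $R(\mb f)\ge e^{-s}$. Letting $s\to\tau+$, we get $\tau\ge\tau_*$.
\end{proof}

\begin{remark}
If the Cauchy data are analytic at $r=1$, then $R(\mb f)>0$ by the Cauchy--Kovalevskaya theorem and finite speed of propagation. If they vanish on $[r_0,1]$, then $R(\mb f)\ge\frac12(1-r_0)$, so \eqref{eq:series} holds for $\tau>\log\frac2{1-r_0}$.

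Smoothness alone is not enough. Take smooth data with $f_1=0$ and with $f_2$ negative on $(\frac12,1)$ and flat at $r=1$. Near $(t,r)=(0,1)$ we have $\mc Q>2r^{-2}$. By Picard iteration, $\varphi(-v,1-v)$ is positive for small $v>0$ and flat at $v=0$. Hence $R(\mb f)=0$. The mode series of this solution is asymptotic by (iii), but it represents the solution at no time.
\end{remark}

\begin{remark}
The modes are not a basis of $\mc H$. The proof of Proposition \ref{prop:shift} shows that they remain complete after finitely many stable modes are deleted. Part (iv) makes no claim at the single time $\tau=\tau_*$. We have also not decided whether the exceptional case in (iii) ever occurs; it does not among the eigenvalues computed in \cite{Biz}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACW} P.~Arnaudo, J.~Carballo and B.~Withers, \emph{Beyond quasinormal modes: a complete mode decomposition of black hole perturbations}, preprint (2025).
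\bibitem{Bey} H.~R.~Beyer, \emph{On the completeness of the quasinormal modes of the P\"oschl--Teller potential}, Comm. Math. Phys. 204 (1999), 397--423.
\bibitem{BDS} P.~Biernat, R.~Donninger and B.~Sch\"orkhuber, \emph{Hyperboloidal similarity coordinates and a globally stable blowup profile for supercritical wave maps}, arXiv:1707.09812.
\bibitem{Biz} P.~Bizo\'n, \emph{An unusual eigenvalue problem}, Acta Phys. Polon. B 36 (2005), 5--15.
\bibitem{BCT} P.~Bizo\'n, T.~Chmaj and Z.~Tabor, \emph{Dispersion and collapse of wave maps}, Nonlinearity 13 (2000), 1411--1423.
\bibitem{CLSY} E.~S.~C.~Ching, P.~T.~Leung, W.~M.~Suen and K.~Young, \emph{Wave propagation in gravitational systems: completeness of quasinormal modes}, arXiv:gr-qc/9507034.
\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of ordinary differential equations}, McGraw--Hill, 1955.
\bibitem{CDG} O.~Costin, R.~Donninger and I.~Glogi\'c, \emph{Mode stability of self-similar wave maps in higher dimensions}, Comm. Math. Phys. 351 (2017), 959--972.
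\bibitem{CDX} O.~Costin, R.~Donninger and X.~Xia, \emph{A proof for the mode stability of a self-similar wave map}, Nonlinearity 29 (2016), 2451--2473.
\bibitem{Don} R.~Donninger, \emph{On stable self-similar blowup for equivariant wave maps}, Comm. Pure Appl. Math. 64 (2011), 1095--1147.
\bibitem{DM} R.~Donninger and F.~Moscatelli, \emph{Blowup stability of wave maps without symmetry}, arXiv:2601.19516.
\bibitem{DSA} R.~Donninger, B.~Sch\"orkhuber and P.~C.~Aichelburg, \emph{On stable self-similar blow up for equivariant wave maps: the linearized problem}, Ann. Henri Poincar\'e 13 (2012), 103--144; arXiv:1006.2172.
\bibitem{DW} R.~Donninger and D.~Wallauch, \emph{Optimal blowup stability for three-dimensional wave maps}, arXiv:2212.08374.
\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.
\bibitem{Glo} I.~Glogi\'c, \emph{Globally stable blowup profile for supercritical wave maps in all dimensions}, arXiv:2207.06952.
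\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, \emph{Scattering theory}, Academic Press, 1967.
\bibitem{Sha} J.~Shatah, \emph{Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. 41 (1988), 459--469.
\bibitem{TS} N.~Turok and D.~Spergel, \emph{Global texture and the microwave background}, Phys. Rev. Lett. 64 (1990), 2736--2739.
\bibitem{War} C.~Warnick, \emph{(In)completeness of quasinormal modes}, Acta Phys. Polon. B Proc. Suppl. 15 (2022), 1-A13.
\bibitem{WKD} M.~Weissenbacher, H.~Koch and R.~Donninger, \emph{Mode stability of blow-up for wave maps in the absence of symmetry}, arXiv:2503.02632.
\end{thebibliography}

\end{document}
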